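\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Lop}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{median}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Infinity harmonic functions of every degree]{Infinity harmonic functions of every degree,\\ equilateral nets, and continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 3$, there is a non-constant infinity harmonic function on $\R^n\setminus\{0\}$ that is homogeneous of degree $\alpha$ if and only if
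$$\alpha\in\big(-\infty,-\tfrac45\big]\cup\big\{-\tfrac13\big\}\cup\{1\}\cup\big[\tfrac43,\infty\big).$$
In particular, every real number $\alpha\geq 4/3$ is the degree of an entire infinity harmonic function on $\R^3$. In the plane, by contrast, the possible orders of vanishing and of growth form a discrete set.

In the proof, we reduce the construction to finding two closed subsets of the sphere, each of which consists of points farthest from the other, at a prescribed distance $d$. We write down such a pair for every $d\leq\pi/2$; it comes from a net of spherical rhombi modelled on the sine-Gordon breather. The same method shows that the Dirichlet spectrum of the infinity Laplacian on the unit cube contains the half-line $[18,\infty)$, and gives explicit two-dimensional solutions of the biased infinity Laplacian equation.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

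A function on a domain of $\R^n$ is {\bf infinity harmonic} if it is a viscosity solution of
\begin{equation}\label{e.inf}
\Lop u:=\sum_{i,j=1}^n u_{x_i}u_{x_ix_j}u_{x_j}=0 .
\end{equation}
These functions are the absolutely minimizing Lipschitz extensions of Aronsson \cite{A67,Jensen}, they are characterized by comparison with cones \cite{CEG}, and they are the limiting values of random tug-of-war \cite{PSSW}. When the coin in that game is biased, Peres, Pete and Somersille \cite{PPS} showed that the limit solves the {\bf biased equation}
\begin{equation}\label{e.bias}
\Lop u+\beta|\nabla u|^3=0,\qquad \beta\in\R\text{ fixed.}
\end{equation}
Existence and uniqueness are thus well understood. Much less is known about what solutions look like. The list of open problems in \cite{PPS} begins with the shortage of explicit examples, even for $\beta=0$, and goes on to ask about regularity. Infinity harmonic functions are now known to be $C^{1,\gamma}$ for some $\gamma>0$: see \cite{Savin,ESavin} for the plane, \cite{ESmart} for differentiability in all dimensions, and the recent preprint \cite{OAI} for the H\"older estimate when $n\geq3$.

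The basic models for the behavior of a solution at a critical point, at an isolated singularity, or at infinity are the {\bf homogeneous} solutions
$$u(x)=|x|^\alpha f(x/|x|),$$
which play the role of spherical harmonics. In the plane, Aronsson \cite{A84} found solutions of degrees
\begin{equation}\label{e.planar}
\frac{k^2}{2k-1}\qquad\text{and}\qquad-\frac{k^2}{2k+1},\qquad k=1,2,\dots,
\end{equation}
among them $|x_1|^{4/3}-|x_2|^{4/3}$. Xu \cite{Xu} has recently shown that these examples govern the whole planar theory. Every planar solution is $C^{1,1/3}$; a non-constant one is asymptotic, at each critical point, to one of Aronsson's solutions of positive degree; and the same holds at infinity for entire solutions of polynomial growth. In higher dimensions one can rotate the planar examples, and positive homogeneous solutions in cones were constructed by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}. To our knowledge, only countably many degrees were known to occur on $\R^n\setminus\{0\}$, in any dimension.

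In the present work we find all the degrees. It turns out that their quantization is a purely two-dimensional phenomenon. Our main result is the following.

\begin{theorem}\label{t.main}
Let $n\geq3$ and $\alpha\in\R$. There is a non-constant infinity harmonic function on $\R^n\setminus\{0\}$ that is homogeneous of degree $\alpha$ if and only if
$$\alpha\in\big(-\infty,-\tfrac45\big]\cup\big\{-\tfrac13\big\}\cup\{1\}\cup\big[\tfrac43,\infty\big).$$
For $\alpha\geq 4/3$, the function is infinity harmonic on all of $\R^n$.
\end{theorem}

Hence, already in $\R^3$, every real number $\alpha\geq4/3$ is the exact order of vanishing of some solution at a critical point, and the exact order of growth of some entire solution. So the discrete classification of blow-ups and blow-downs in \cite{Xu} has no analogue for $n\geq3$. Moreover, Aronsson's exponent $4/3$ is the least degree above $1$, but it is not isolated. Let us point out that we do not settle the conjecture that all infinity harmonic functions are $C^{1,1/3}$ when $n\geq 3$; see Section~\ref{s.open}.

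The link between the equation and geometry is given by the following notion.

\begin{definition}\label{d.pair}
Let $X$ be a metric space and $d>0$. Two non-empty closed sets $P,N\subset X$ form a {\bf farthest pair at distance $d$} if $\dist(P,N)\geq d$, while
$$\dist(x,P)\leq d\quad\text{and}\quad\dist(x,N)\leq d\qquad\text{for all }x\in X.$$
\end{definition}

Thus each point of $P$ is as far from $N$ as a point of $X$ can be, and vice versa. We give the sphere $S^{n-1}$ its geodesic distance. For $\alpha(\alpha-1)>0$, put
\begin{equation}\label{e.d}
d(\alpha):=\frac{\pi}{|\alpha|+\sqrt{\alpha(\alpha-1)}}\,.
\end{equation}
We will see that any farthest pair in $S^{n-1}$ at distance $d(\alpha)$ produces a solution of degree $\alpha$. On the circle, the two sets have to alternate at equal spacing, so $d=\pi/k$, which gives the degrees~(\ref{e.planar}) other than $1$. Higher dimensional spheres are far more flexible:

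\begin{theorem}\label{t.pairs}
Let $n\geq 3$. For every $d\in(0,\pi/2]$, and for $d=\pi$, the sphere $S^{n-1}$ contains a farthest pair at distance $d$.
\end{theorem}

To find such pairs, we look for a net of rhombi of side $d$ on $S^2$, with vertices alternately in $P$ and $N$. Nets of spherical rhombi are the Gauss maps of discrete surfaces of constant negative curvature, and are governed by Hirota's discrete sine-Gordon equation; see Bobenko and Pinkall \cite{BP}. A finite net has to close up exactly, which is hard to arrange for a given $d$. We use instead an infinite net, modelled on the breather solution, whose rhombi become thin and accumulate along an arc of the equator. It wraps around the sphere whatever the value of $d$. The theory of \cite{BP} is only our motivation: all the properties of the net will be checked directly.

Farthest pairs in flat space are easier to find, and they also have consequences. The {\bf infinity eigenvalue problem} on a bounded domain $U$, introduced in \cite{JLM} for the first eigenvalue and in \cite{JL} for the higher ones, asks for a non-zero $u\in C(\overline U)$ that vanishes on $\p U$ and solves
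\begin{equation}\label{e.eigen}
\begin{aligned}
\min\{|\nabla u|-\Lambda u,\,-\Lop u\}&=0\qquad\text{where }u>0,\\
-\Lop u&=0\qquad\text{where }u=0,\\
\max\{-|\nabla u|-\Lambda u,\,-\Lop u\}&=0\qquad\text{where }u<0.
\end{aligned}
\end{equation}
This is the $p\to\infty$ limit of the eigenvalue problem for the $p$-Laplacian. The first eigenvalue of the unit cube is $\Lambda=2$.

\begin{theorem}\label{t.cube}
Let $n\geq2$. Every $\Lambda\geq18$ is an eigenvalue of~(\ref{e.eigen}) on $U=(0,1)^n$. In particular, the spectrum is not discrete.
\end{theorem}

Finally, \cite{PPS} asks for an explicit solution of the biased equation that is not one-dimensional. We give one, and show that the decay rates of periodic solutions also lose their quantization in $\R^3$.

\begin{theorem}\label{t.bias}
Let $\beta\neq0$ and $\lambda>|\beta|$, and put $\mu=\sqrt{\lambda^2-\beta^2}$ and $d=\pi/(\lambda+\mu)$. Define $\Psi:[0,d]\longrightarrow\R$ parametrically, for $\vartheta\in[0,\pi]$, by
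$$s=\int_0^\vartheta\frac{\sin^2t\,dt}{\lambda+\beta\cos t}\,,\qquad
\Psi(s)=\cos\vartheta\,(\lambda+\beta\cos\vartheta)^{\mu^2/\beta^2}e^{-(\lambda/\beta)\cos\vartheta}.$$
Then $u(x,y)=e^{\lambda y}\,\Psi\big(\dist(x,2d\Z)\big)$ solves~(\ref{e.bias}) on $\R^2$. Furthermore, whenever $d\leq1/5$, there is a solution of~(\ref{e.bias}) on $\R^3$ of the form $e^{\lambda y}f(x_1,x_2)$, where $f$ is $\Z^2$-periodic and changes sign.
\end{theorem}

The sections of the paper follow the four steps of the argument. We indicate in brackets where the ingredients come from.

\begin{enumerate}
\item \textsc{Barriers}: A farthest pair gives a subsolution and a supersolution that are ordered and touch each other, hence a non-trivial solution between them. [Both are built from Aronsson's planar profile, and the solution is found by Perron's method.]

\item \textsc{Equilateral nets}: Farthest pairs exist on the sphere at every distance $d\leq\pi/2$. [This is the main new step. The separation of $P$ from $N$ comes from an algebraic identity, and the covering property from a winding number.]

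\item \textsc{The gaps}: Conversely, the maximum and minimum sets of a homogeneous solution are in equilibrium with each other, which forces $d(\alpha)\leq\pi/2$ or $d(\alpha)=\pi$. [The last step is the critical point argument from the diameter sphere theorem of Grove and Shiohama \cite{GS}.]

\item \textsc{Flat nets}: A zigzag deformation of the square lattice gives Theorems~\ref{t.cube} and~\ref{t.bias}.
\end{enumerate}
Some open problems are listed in Section~\ref{s.open}.
\medskip

We now fix our conventions. All our equations have the form $F(u,\nabla u,D^2u)=0$, where $F$ is one of the continuous functions
\begin{align*}
F_\beta(s,p,M)&:=\langle Mp,p\rangle+\beta|p|^3,\\
F^\Lambda(s,p,M)&:=\med\big\{\Lambda s-|p|,\ \langle Mp,p\rangle,\ \Lambda s+|p|\big\}.
\end{align*}
In each of the three cases of~(\ref{e.eigen}), the left side has the same sign as $-F^\Lambda$, so~(\ref{e.eigen}) is the equation $F^\Lambda=0$. An upper semicontinuous $u$ is a {\bf subsolution} if $F(\varphi,\nabla\varphi,D^2\varphi)\geq0$ at every point where a $C^2$ function $\varphi$ touches $u$ from above. {\bf Supersolutions} are defined with touching from below and the opposite inequality, and a {\bf solution} is both. For $F_\beta$, this is the notion of solution used in \cite{PPS}. We write $r=|x|$ and $\omega=x/|x|$.

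\section{Barriers from farthest pairs}\label{s.barriers}

We first record the form of Perron's method that we need. No boundary condition or comparison principle is involved.

\begin{lemma}\label{l.perron}
Let $F$ be $F_\beta$ or $F^\Lambda$. Suppose that $u_-\leq u_+$ are continuous on an open set, $u_-$ is a subsolution, and $u_+$ is a supersolution. Then the supremum $u$ of all subsolutions $w$ with $u_-\leq w\leq u_+$ is a continuous solution.
\end{lemma}

\begin{proof}
The upper semicontinuous envelope of $u$ is a subsolution, by \cite[Lemma 4.2]{CIL}, whose proof uses only the continuity of $F$. It lies between $u_-$ and $u_+$, so it equals $u$.

Fix $K>|\beta|$ (any $K>0$ in the case of $F^\Lambda$), and consider the exponential cone $u(x_0)+L(1-e^{-K|x-x_0|})$ on a small ball centered at $x_0$. If $L$ is large, this cone exceeds $u$ on the boundary of the ball. Also, no vertical translate of it can touch $u$ from above at a point $x\neq x_0$, since $F<0$ at such a point. So the cone lies above $u$ in the ball. As $L$ can be chosen locally uniformly in $x_0$, the function $u$ is locally Lipschitz.

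Suppose that $\varphi$ touches $u$ from below at $x_0$, and $F(\varphi,\nabla\varphi,D^2\varphi)>0$ there. Then $u(x_0)<u_+(x_0)$, because $u_+$ is a supersolution. For small $\eta,\delta>0$, the function $\tilde\varphi=\varphi+\eta(\delta^2/2-|x-x_0|^2)$ is a classical subsolution in $B_\delta(x_0)$, lies below $u_+$ there, and lies below $u$ near $\p B_\delta(x_0)$. Replacing $u$ by $\max\{u,\tilde\varphi\}$ in this ball contradicts the maximality of $u$.
\end{proof}

For the rest of this section, assume that $\alpha(\alpha-1)>0$, and let
$$A=\alpha^2,\qquad B=\alpha(\alpha-1),\qquad d=d(\alpha)=\frac{\pi}{\sqrt A+\sqrt B}\,.$$
Let $s(\omega)$ be the distance from $\omega$ to a fixed point of the sphere. Where $0<s<\pi$, a computation in polar coordinates gives
\begin{equation}\label{e.polar}
\Lop\big(r^\alpha\psi(s)\big)=r^{3\alpha-4}\,\mathcal O\psi,\qquad
\mathcal O\psi:=(\psi')^2\psi''+(A+B)\psi(\psi')^2+AB\psi^3 .
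\end{equation}
The operator $\mathcal O$ has the first integral
$$E(c,q):=(q^2+Ac^2)^\alpha(q^2+Bc^2)^{1-\alpha}.$$
Indeed, direct differentiation shows that for $c=\psi(s)$ and $q=-\psi'(s)>0$,
\begin{equation}\label{e.energy}
\begin{aligned}
\frac{d}{ds}\log E(\psi,-\psi')&=\frac{-2q\,\mathcal O\psi}{(q^2+Ac^2)(q^2+Bc^2)}\,,\\
\frac{\p}{\p q}\log E(c,q)&=\frac{2q^3}{(q^2+Ac^2)(q^2+Bc^2)}\,.
\end{aligned}
\end{equation}
The next lemma describes the profile of Aronsson's solutions \cite{A84}, for an arbitrary degree.

\begin{lemma}\label{l.profile}
There is a decreasing $C^1$ bijection $\Phi:[0,d]\longrightarrow[-1,1]$ such that $\Phi(d-s)=-\Phi(s)$ and $1-\Phi(s)\sim c_0s^{4/3}$ as $s\to0$, with $c_0>0$. On $(0,d)$ it is smooth, with $\Phi'<0$ and $\mathcal O\Phi=0$.
\end{lemma}

\begin{proof}
For $w\in[0,\infty)$, set
$$s=\int_0^w\frac{t^2\,dt}{(t^2+A)(t^2+B)}\,,\qquad
\Phi(s)=\Big(\frac{A}{w^2+A}\Big)^{\alpha/2}\Big(\frac{w^2+B}{B}\Big)^{(\alpha-1)/2}.$$
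Then $s$ ranges over $[0,d/2)$, and $\Phi'=-w\Phi$. Hence $E(\Phi,-\Phi')=E(1,0)$ is constant, and $\mathcal O\Phi=0$ by~(\ref{e.energy}). As $w\to0$, we have $s\sim w^3/(3AB)$ and $1-\Phi\sim w^4/(4AB)$. As $w\to\infty$, we have $\Phi\to0$, while $\Phi'$ has a finite negative limit. The differential equation is regular at such a point, so the odd reflection of $\Phi$ about $d/2$ is a smooth solution.
\end{proof}

\begin{proposition}\label{p.sandwich}
If $P,N\subset S^{n-1}$ is a farthest pair at distance $d(\alpha)$, then there is an infinity harmonic function $u$ on $\R^n\setminus\{0\}$, homogeneous of degree $\alpha$, such that
$$u_-:=r^\alpha\,\Phi\big(\dist(\omega,P)\big)\ \leq\ u\ \leq\ r^\alpha\,\Phi\big(d-\dist(\omega,N)\big)=:u_+\,.$$
In particular, $u=1$ on $P$ and $u=-1$ on $N$.
\end{proposition}

\begin{proof}
Both barriers are defined everywhere, since the two distances are at most $d$. We have $u_-\leq u_+$, because $\dist(\omega,P)+\dist(\omega,N)\geq d$ and $\Phi$ is decreasing.

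We claim that $u_-$ is a subsolution. Let $\varphi$ touch $u_-$ from above at $x_0=r_0\omega_0$, let $p$ be a point of $P$ nearest to $\omega_0$, and let $s_0=\dist(\omega_0,p)$. Write $U_p=r^\alpha\Phi(\dist(\omega,p))$. Then $U_p\leq u_-$ wherever $U_p$ is defined, with equality at $x_0$.

Case I. If $0<s_0<d$, then $U_p$ is a smooth solution near $x_0$, by~(\ref{e.polar}). Since $\varphi$ touches it from above, $\Lop\varphi(x_0)\geq0$.

Case II. If $s_0=0$, then $U_p$ is differentiable at $x_0$, with radial gradient, so $\nabla\varphi(x_0)$ is radial too. Along the ray through $x_0$ we have $\varphi\geq r^\alpha$, hence $\varphi_{rr}(x_0)\geq\alpha(\alpha-1)r_0^{\alpha-2}>0$. Again $\Lop\varphi(x_0)\geq0$.

Case III. If $s_0=d$, then $\varphi+r^\alpha$ is non-negative and vanishes at $x_0$, so it is $O(|x-x_0|^2)$. On the other hand, after moving $\omega_0$ by a distance $t$ towards $p$, it is at least $r_0^\alpha(1+\Phi(d-t))\sim c_0r_0^\alpha t^{4/3}$. So this case does not occur.

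This proves the claim. By the symmetry of $\Phi$, the function $-u_+$ is the lower barrier built from $N$, so $u_+$ is a supersolution. Let $u$ be the solution given by Lemma~\ref{l.perron}. The family of subsolutions between $u_-$ and $u_+$ is invariant under $w\mapsto t^{-\alpha}w(t\,\cdot)$ for each $t>0$. Therefore its supremum $u$ is homogeneous of degree $\alpha$.
\end{proof}

\section{Equilateral nets on the sphere}\label{s.nets}

In this section we prove Theorem~\ref{t.pairs}. If $d=\pi/m$ for an integer $m\geq1$, we let $P$ and $N$ consist of the points whose distance from a fixed pole is an even, respectively odd, multiple of $d$. So we may assume that
\begin{equation}\label{e.m}
\frac\pi m<d<\frac{\pi}{m-1}\qquad\text{for some integer }m\geq3 .
\end{equation}
We first work on $S^2\subset\C\times\R$. Define $\theta$, $\tau>1$ and $\kappa>0$ by
$$\theta=\frac\pi m\,,\qquad\tau=\frac{\tan d}{\tan\theta}\,,\qquad\cosh\kappa=\frac{\cos\theta}{\cos d}\,.$$
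For $k=0,\dots,m$ and $\sigma\in\R$, let
$$z_k=\tau\sin k\theta+i\cos k\theta,\qquad x_k=\Re z_k\geq0,$$
\begin{equation}\label{e.V}
V_k(\sigma)=\frac{\big(e^{ikd}(\sigma^2-z_k^2),\ 2\sigma x_k\big)}{\sigma^2+|z_k|^2}\,.
\end{equation}
This is a unit vector, since $|\sigma^2-z_k^2|^2+4\sigma^2x_k^2=(\sigma^2+|z_k|^2)^2$. Notice that $V_0\equiv(1,0)$ and $V_m\equiv(e^{imd},0)$ are constant, that $V_k(\sigma)\to(e^{ikd},0)$ as $|\sigma|\to\infty$, and that changing the sign of $\sigma$ reflects $V_k(\sigma)$ in the equator. The {\bf vertices} of our net are the points
$$v(k,j):=V_k(\sinh j\kappa),\qquad 0\leq k\leq m,\quad j\in\Z,\quad j\equiv k\ (\mathrm{mod}\ 2).$$
Let $P$ be the closure of the set of vertices with $k$ even, and $N$ the closure of the set of vertices with $k$ odd.

\begin{lemma}\label{l.edge}
For $0\leq k<m$, we have $\dist\big(v(k,j),v(k+1,j')\big)\geq d$, with equality if $j'=j\pm1$.
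\end{lemma}

\begin{proof}
Write $z=z_k=x+iy$ and $z'=z_{k+1}=x'+iy'$, and let $\gamma=1/\cosh\kappa$. Since $\tau\cos d=\sin d\cot\theta$ and $\gamma\tau=\sin d/\sin\theta$, the addition formula for the sine gives
\begin{equation}\label{e.rel}
\Re(e^{id}z')=\gamma x,\qquad\Re(e^{id}\bar z)=\gamma x'.
\end{equation}
Let $D=\sigma^2+|z|^2$ and $D'=\sigma'^2+|z'|^2$. Then
\begin{align*}
&DD'\big(V_k(\sigma)\cdot V_{k+1}(\sigma')-\cos d\big)\\
&\qquad=\Re\big[e^{id}(\sigma'^2-z'^2)(\sigma^2-\bar z^2)\big]+4xx'\sigma\sigma'-DD'\cos d .
\end{align*}
We expand the right side in $\sigma$ and $\sigma'$. The terms in $\sigma^2\sigma'^2$ cancel. By~(\ref{e.rel}), the coefficient of $\sigma^2$ is
$$-\Re\big[e^{id}z'(z'+\bar z')\big]=-2\gamma xx',$$
and the coefficient of $\sigma'^2$ is the same. With $\zeta=z'\bar z$, the constant term is
$$\Re\big[e^{id}\zeta(\zeta-\bar\zeta)\big]=-2\,\Im\zeta\;\Im(e^{id}\zeta).$$
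Here $\Im\zeta=-\tau\sin\theta=-\gamma^{-1}\sin d$. Solving~(\ref{e.rel}) for $y$ and $y'$, we get $y\sin d=\gamma x'-x\cos d$ and $\Im(e^{id}z')\sin d=x'-\gamma x\cos d$. Therefore
$$\Im(e^{id}\zeta)=x\Im(e^{id}z')-y\Re(e^{id}z')=\frac{(1-\gamma^2)\,xx'}{\sin d}\,,$$
and the constant term equals $2\gamma xx'\sinh^2\kappa$. Altogether,
$$V_k(\sigma)\cdot V_{k+1}(\sigma')-\cos d=-\frac{2\gamma xx'}{DD'}\big(\sigma^2+\sigma'^2-2\sigma\sigma'\cosh\kappa-\sinh^2\kappa\big).$$
For $\sigma=\sinh j\kappa$ and $\sigma'=\sinh j'\kappa$, the last factor is
$$\big(\cosh(j-j')\kappa-\cosh\kappa\big)\big(\cosh(j+j')\kappa+\cosh\kappa\big).$$
Since $j-j'$ is odd, this is non-negative, and it vanishes when $|j-j'|=1$.
\end{proof}

\begin{lemma}\label{l.sep}
We have $\dist(P,N)\geq d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.edge}, it remains to compare the curves $V_k$ and $V_{k+\ell}$ for odd $\ell\geq3$. Let $b:[0,\pi]\longrightarrow[0,\pi]$ be the increasing bijection with $\tan b(t)=\tau\tan t$, and put $b_k=b(k\theta)$. Thus
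$$b_0=0,\qquad b_1=d,\qquad b_{m-1}=\pi-d,\qquad b_m=\pi .$$
We have $z_k=i|z_k|e^{-ib_k}$. Substituting this into~(\ref{e.V}) shows that $V_k(\sigma)\cdot o_k=\cos b_k$, where $o_k=(e^{i(kd-b_k)},0)$. In other words, $V_k$ lies on the circle of radius $b_k$ about $o_k$. Let $\Delta=b_{k+\ell}-b_k$. Since $\dist(o_k,o_{k+\ell})\leq|\ell d-\Delta|$, the triangle inequality shows that the distance between the two circles is at least
$$\Delta-|\ell d-\Delta|=\min\{\ell d,\ 2\Delta-\ell d\}.$$
So it suffices to prove that
\begin{equation}\label{e.Delta}
\Delta\geq\frac{\ell+1}{2}\,d .
\end{equation}

If $m=3$ or $m=4$, then $\ell=3$, and $\Delta$ is $\pi$ or $\pi-d$, respectively. In both cases $\Delta\geq2d$, by~(\ref{e.m}).

Now let $m\geq5$. The derivative $b'(t)=\tau/(\cos^2t+\tau^2\sin^2t)$ is symmetric about $\pi/2$, and decreasing on $[0,\pi/2]$. Hence $\Delta\geq g(\ell)$, where
$$g(\ell):=b\Big(\frac{\pi+\ell\theta}2\Big)-b\Big(\frac{\pi-\ell\theta}2\Big),$$
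and $g$ is convex on $[0,m]$, with $g(0)=0$. If we show that $g(3)\geq2d$, then $g(\ell)\geq2\ell d/3\geq(\ell+1)d/2$ for all $\ell\geq3$, which is~(\ref{e.Delta}).

For $m=5$, we have $g(3)=b_4-b_1=\pi-2d>2d$. For $m\geq6$, we use that $\tan(g(3)/2)=\tau^{-1}\tan(3\theta/2)$, so the inequality to be proved is
$$\tan\theta\,\tan(3\theta/2)\geq\tan^2d .$$
The function $\log\tan t$ is a convex function of $\log t$ on $(0,\pi/2)$, because $2t/\sin2t$ is increasing. So the left side is at least $\tan^2\big(\sqrt{3/2}\,\theta\big)$. Finally, $d<6\theta/5<\sqrt{3/2}\,\theta$ by~(\ref{e.m}), and we are done.
\end{proof}

\begin{lemma}\label{l.cover}
Every point of $S^2$ is within distance $d$ of $P$ and within distance $d$ of $N$.
\end{lemma}

\begin{proof}
Both sets are symmetric in the equator, so it is enough to consider the closed upper hemisphere $H$. For integers $0\leq k\leq m$ and $j\geq0$, let $Y(k,j)=v(k,j)$ if $j\equiv k\pmod 2$, and otherwise let $Y(k,j)$ be the midpoint of $v(k,j-1)$ and $v(k,j+1)$. By Lemma~\ref{l.edge}, these two vertices are at most $2d<\pi$ apart, so the midpoint is well defined. All the points $Y(k,j)$ lie in $H$, and those with $j=0$ lie on the equator.

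Consider a unit square of this grid. Two opposite corners are sent to vertices $p\in P$ and $q\in N$, with $\dist(p,q)=d$. Each of the other two corners is sent to the midpoint of an arc of length at most $2d$ that starts at one of $p,q$, and has both endpoints at distance $d$ from the other. Caps of radius $d<\pi/2$ are convex, so all four image points are within distance $d$ of both $p$ and $q$. We extend $Y$ to the square by bilinear interpolation followed by radial projection. The image of the square then lies in $H$, and in the two caps of radius $d$ about $p$ and $q$.

Since $Y(k,j)\to(e^{ikd},0)$ as $j\to\infty$, we obtain a continuous map
$$Y:[0,m]\times[0,\infty]\longrightarrow H,$$
all of whose values are within distance $d$ of $P$ and of $N$. We must show that it is onto.

The boundary of the rectangle is mapped into the equator $\p H$. The sides $k=0$ and $k=m$ are mapped to points. The side $j=\infty$ travels along the equator through the angle $md$. The side $j=0$ has the same endpoints, and consists of $m$ arcs of length at most $d$. The first of these is strictly shorter than $d$, because $Y(1,0)$ is the midpoint of two distinct points at distance $d$ from $Y(0,0)$. So the total signed angle of this side lies in $(-md,md)$, and is congruent to $md$ modulo $2\pi$. By~(\ref{e.m}) we have $md<3\pi/2$, hence this angle is $md-2\pi$. Therefore the boundary of the rectangle winds exactly once around $\p H$. As $H$ is a topological disk, $Y$ is onto.
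\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pairs}]
For $n=3$, combine Lemmas~\ref{l.sep} and~\ref{l.cover}. For $n>3$, write the points of $S^{n-1}$ as $(w,y)\in\C\times\R^{n-2}$, and take the preimages $P_n,N_n$ of $P,N$ under the map $(w,y)\mapsto(w,|y|)$. Since $P$ is symmetric in the equator, the distance from $(w,y)$ to $P_n$ equals the distance from $(w,|y|)$ to $P$, and similarly for $N$. So $P_n,N_n$ is a farthest pair at distance $d$.
\end{proof}

\section{The gaps}\label{s.gaps}

We now show that the remaining degrees do not occur. Throughout this section, $u=r^\alpha f(\omega)$ is infinity harmonic on $\R^n\setminus\{0\}$. Until the proof of Theorem~\ref{t.main} we assume that $\alpha(\alpha-1)>0$, and keep the notation of Section~\ref{s.barriers}.

Fix a point $\omega_0$ with $h:=f(\omega_0)>0$, and let
$$\rho(c):=\dist\big(\omega_0,\{f\leq c\}\big)\in[0,\infty],$$
where the distance to the empty set is $\infty$. This function is non-increasing, lower semicontinuous, and positive for $c<h$. We compare it with the corresponding quantity for the profile of amplitude $a>0$, namely
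$$t_a(c):=\Phi^{-1}(c/a),\qquad |c|\leq a.$$

\begin{lemma}\label{l.sturm}
Let $-a<c_3<c_2<c_1<a$ with $c_1\leq h$, and let $D=\rho-t_a$. If $D(c_2)<D(c_1)$, then $D(c_3)\leq D(c_2)$.
\end{lemma}

\begin{proof}
Suppose that $D(c_2)$ is smaller than both $D(c_1)$ and $D(c_3)$. For small $\eta\geq0$ and $c\in[c_3,c_1]$, define $q_\eta(c)>0$ and $T_\eta(c)$ by
$$E\big(c,q_\eta(c)\big)=E(a,0)-\eta(c_1-c),\qquad T_\eta(c)=t_a(c_1)+\int_c^{c_1}\frac{dc'}{q_\eta(c')}\,.$$
This is possible since $E(c,0)<E(a,0)$, while $E(c,q)$ increases to infinity with $q$. By~(\ref{e.energy}), $q_\eta(c)$ is smooth in $(\eta,c)$, and $T_0=t_a$. Fix $\eta>0$ so small that $\rho-T_\eta$ is still smaller at $c_2$ than at $c_1$ and $c_3$. Then $\rho-T_\eta$ attains a finite minimum $D_0$ over $[c_3,c_1]$ at an interior point $c_*$. Let $\psi$ be the inverse function of $T_\eta$. Then $E(\psi,-\psi')$ has negative derivative, so $\mathcal O\psi>0$ by~(\ref{e.energy}).

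Let $\omega_1$ be a point of $\{f\leq c_*\}$ nearest to $\omega_0$; since $\rho(c_*)>0$, we have $f(\omega_1)=c_*$. Let $\omega_2$ be the midpoint of a shortest arc from $\omega_0$ to $\omega_1$. For $\omega$ near $\omega_1$,
$$\dist(\omega,\omega_2)+\dist(\omega_2,\omega_0)\geq\dist(\omega,\omega_0)\geq\rho(f(\omega))\geq T_\eta(f(\omega))+D_0,$$
with equality at $\omega_1$. Hence the smooth function
$$r^\alpha\,\psi\big(\dist(\omega,\omega_2)+\dist(\omega_2,\omega_0)-D_0\big)$$
touches $u$ from below at $\omega_1$. By~(\ref{e.polar}), its image under $\Lop$ is positive, a contradiction.
\end{proof}

\begin{lemma}\label{l.descent}
For $|c|<h$, we have $\rho(c)\leq t_h(c)$. If $h=\max|f|$, then equality holds.
\end{lemma}

\begin{proof}
First note that $\rho(c)\to0$ as $c\nearrow h$. Otherwise $f\geq h$ near $\omega_0$, and $hr^\alpha$ would touch $u$ from below, although $\Lop(hr^\alpha)>0$.

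So $\rho$ is finite and monotone just below $h$, and we can choose $a\in(|c|,h)$, arbitrarily close to $h$, at which $\rho$ is differentiable. Since $t_a(a-\eps)$ is of order $\eps^{3/4}$, the function $D=\rho-t_a$ satisfies $D(c_2)<\rho(a)$ for some $c_2\in(c,a)$. Moreover, $D(c_1)\to\rho(a)$ as $c_1\nearrow a$. Lemma~\ref{l.sturm} now gives $D(c)<\rho(a)$. Letting $a\nearrow h$, we get $\rho(c)\leq t_h(c)$.

Suppose that $h=\max|f|$ and $\rho(c_2)<t_h(c_2)$ for some $|c_2|<h$. If $a$ is slightly larger than $h$, then $D(c_2)<-t_a(h)=D(h)$. By Lemma~\ref{l.sturm} with $c_1=h$, we get $\rho(c_3)<\infty$ for $-a<c_3<-h$. This is impossible, since $f\geq-h$.
\end{proof}

\begin{proposition}\label{p.gap}
If $f\not\equiv0$, then $d(\alpha)\leq\pi/2$ or $d(\alpha)=\pi$.
\end{proposition}

\begin{proof}
We may assume that $\max|f|=\max f=1$. Let $P=\{f=1\}$ and $N=\{f=-1\}$. By Lemma~\ref{l.descent}, for each $\omega_0\in P$ and $|c|<1$,
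\begin{equation}\label{e.exact}
\dist\big(\omega_0,\{f\leq c\}\big)=\Phi^{-1}(c).
\end{equation}
Letting $c\searrow-1$, we see that $d\leq\pi$, that $N$ is non-empty, and that $\dist(\omega_0,N)=d$. In particular, everything we prove about $P$ also holds for $N$, by considering $-u$. Note also that~(\ref{e.exact}) gives $f(\omega)\geq\Phi(\dist(\omega,\omega_0))$ for $\omega$ near $\omega_0$.

Assume that $\pi/2<d<\pi$. Fix $\omega_0\in P$, and let $N_0$ be the set of points of $N$ at distance $d$ from $\omega_0$. We claim that
\begin{equation}\label{e.balance}
(\cos d)\,\omega_0\ \text{ lies in the convex hull of }N_0\text{ in }\R^n .
\end{equation}
The compact set $N_0$ lies in the hyperplane $\{y\cdot\omega_0=\cos d\}$. So, if the claim fails, there is a unit vector $e\perp\omega_0$ with $e\cdot y<0$ for all $y\in N_0$. By compactness, we can fix $c$ close to $-1$ such that $e\cdot y<0$ also for all the points $y$ of $K=\{f\leq c\}$ that are nearest to $\omega_0$. Let $\omega_\eps=\omega_0\cos\eps+e\sin\eps$. Then there is $\delta>0$ such that
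$$\dist(\omega_\eps,K)\geq\Phi^{-1}(c)+\delta\eps\qquad\text{for small }\eps>0.$$
On the other hand, $f(\omega_\eps)\geq\Phi(\eps)=1-O(\eps^{4/3})$. Applying Lemma~\ref{l.descent} at the point $\omega_\eps$, we get
$$\dist(\omega_\eps,K)\leq\Phi^{-1}\big(c/f(\omega_\eps)\big)=\Phi^{-1}(c)+O(\eps^{4/3}).$$
This contradiction proves~(\ref{e.balance}).

Any $\omega\in P$ satisfies $\omega\cdot y\leq\cos d$ for all $y\in N$. Hence~(\ref{e.balance}) implies that $(\cos d)\,\omega\cdot\omega_0\leq\cos d$. Since $\cos d<0$, this forces $\omega=\omega_0$. So $P$ is a single point, and so is $N$. But then~(\ref{e.balance}) says that $(\cos d)\,\omega_0$ is a unit vector, contradicting $d<\pi$.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $\alpha=1$, take a linear function. If $\alpha=0$, then a homogeneous solution attains its maximum, so it is constant by the strong maximum principle \cite{ACJ}. If $0<\alpha<1$ and $h=\max f>0$, then $hr^\alpha$ touches $u$ from above while $\Lop(hr^\alpha)<0$. So $f\leq0$, and likewise $f\geq0$.

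In the remaining cases $\alpha(\alpha-1)>0$. By Theorem~\ref{t.pairs} and Propositions~\ref{p.sandwich} and~\ref{p.gap}, the degree $\alpha$ occurs exactly when $d(\alpha)\leq\pi/2$ or $d(\alpha)=\pi$. By~(\ref{e.d}), the first condition means that $\alpha\geq4/3$ or $\alpha\leq-4/5$, and the second that $\alpha=-1/3$.

Finally, let $\alpha>1$ and set $u(0)=0$. Then $\nabla u(0)=0$, so any $\varphi$ touching $u$ at the origin has $\Lop\varphi(0)=0$. Thus $u$ is infinity harmonic on $\R^n$.
\end{proof}

\section{Flat nets, eigenvalues, and the biased equation}\label{s.flat}

Fix $d>0$ and $\phi\in[0,\pi/4)$, and let $h=d\cos\phi$ and $g=d\sin\phi$, so that $0\leq g<h$. The {\bf zigzag net} in $\R^2$ has the vertices
$$v(i,j)=\big(ih+g\,\mathbf 1_{\{j\text{ even}\}},\ \ jh+g\,\mathbf 1_{\{i\text{ odd}\}}\big),\qquad i,j\in\Z.$$
Let $P$ consist of the vertices with $i+j$ even, and $N$ of those with $i+j$ odd.

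\begin{lemma}\label{l.zigzag}
The sets $P,N$ form a farthest pair in $\R^2$ at distance $d$. Moreover, let $k\geq1$ be odd, and let $P_k,N_k$ be the subsets given by $0\leq i,j\leq k$. Then $P_k,N_k$ is a farthest pair at distance $d$ in the square $[0,kh+g]^2$.
\end{lemma}

\begin{proof}
Up to the order of the coordinates, the difference between a point of $P$ and a point of $N$ is $(ah,\,bh\pm g)$, with $a$ odd and $b$ even. Its length is at least $\sqrt{h^2+g^2}=d$, with equality for neighboring vertices.

Extend $v$ to $\R^2$, affinely on each unit square. The result is $h$ times the identity plus a $g$-Lipschitz map, so it is a homeomorphism of the plane. It sends each unit square to a rhombus of side $d$. A diagonal cuts such a rhombus into two isosceles triangles, each within distance $d$ of its apex. Using both diagonals, we see that the rhombus is within distance $d$ of its two vertices in $P$, and of its two vertices in $N$. This proves the first statement.

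For the second, consider the four broken lines that bound $v([0,k]^2)$. Each of their $4k$ edges is the hypotenuse of a right triangle that has a leg of length $h$ on the corresponding side of the square $[0,kh+g]^2$. The corners of the net are
$$v(0,0)=(g,0),\quad v(k,0)=(kh+g,\,g),\quad v(k,k)=(kh,\,kh+g),\quad v(0,k)=(0,kh),$$
so these triangles and the $k^2$ rhombi together fill the square. Each triangle has diameter $d$, and has one vertex in $P_k$ and one in $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cube}]
Let $d=2/\Lambda$, so that $1/d\geq9$. As $\phi$ runs over $[0,\pi/4)$, the quantity $1+k\cos\phi+\sin\phi$ takes all values in the interval $\big(1+(k+1)/\sqrt2,\ k+1\big]$. For $k=9,11,13,\dots$, these intervals cover $[9,\infty)$. So we can choose an odd $k$ and an angle $\phi$ such that $kh+g=1-d$.

Translate the pair of Lemma~\ref{l.zigzag} into $[d/2,1-d/2]^2$, and multiply both sets by $[d/2,1-d/2]^{n-2}$. We obtain a farthest pair at distance $d$ in the cube $[d/2,1-d/2]^n$, which we again call $P,N$. On $\overline U$, define
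\begin{align*}
u_-(x)&=\max\big\{d/2-\dist(x,P),\ -\dist(x,\p U)\big\},\\
u_+(x)&=\min\big\{\dist(x,N)-d/2,\ \dist(x,\p U)\big\}.
\end{align*}
Since $\dist(P,N)\geq d$ and $\dist(P\cup N,\p U)\geq d/2$, we have $u_-\leq u_+$, and both functions vanish on $\p U$. Every point of $U$ is within distance $d$ of $P$ or within distance $d/2$ of $\p U$, hence $u_-\geq-d/2=-1/\Lambda$.

Suppose that $\varphi$ touches $u_-$ from above at $x\in U$. Then it also touches, from above, a cone of slope $-1$ centered at a point of $P\cup\p U$. If $x$ is not the center, then $|\nabla\varphi|=1$ at $x$, so $\Lop\varphi\geq0$ and $\Lambda\varphi+|\nabla\varphi|\geq0$ there. If $x$ is the center, then $x\in P$, and $|\nabla\varphi|\leq1=\Lambda\varphi$ at $x$. In both cases, two of the three entries in the definition of $F^\Lambda$ are non-negative. So $u_-$ is a subsolution. Since $F^\Lambda$ is odd, the same argument shows that $u_+$ is a supersolution.

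Lemma~\ref{l.perron} now gives a solution of~(\ref{e.eigen}) between $u_-$ and $u_+$. It is continuous on $\overline U$, vanishes on $\p U$, and equals $d/2$ on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bias}]
We have $\int_0^\pi\sin^2t\,(\lambda+\beta\cos t)^{-1}dt=\pi/(\lambda+\mu)=d$, so $\Psi$ is defined on $[0,d]$. Write $\Psi=R\cos\vartheta$, where $R=(\lambda+\beta\cos\vartheta)^{\mu^2/\beta^2}e^{-(\lambda/\beta)\cos\vartheta}$. Differentiating with respect to $s$, we find on $(0,d)$ that
$$\frac{R'}{R}=\frac{\lambda\cos\vartheta+\beta}{\sin\vartheta}\,,\qquad\Psi'=-\lambda R\sin\vartheta .$$
Thus $\Psi$ is strictly decreasing, and $\Psi(0)>0>\Psi(d)$. At distance $t$ from either endpoint, it differs from its value there by an amount of order $t^{4/3}$. The function $W=e^{\lambda y}\Psi(s)$ has gradient $\lambda Re^{\lambda y}(-\sin\vartheta,\cos\vartheta)$ in the coordinates $(s,y)$. Hence the derivative of $\log|\nabla W|$ in the direction of the unit gradient is
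$$-\sin\vartheta\,\frac{R'}R+\lambda\cos\vartheta=-\beta,$$
which is equation~(\ref{e.bias}). The same holds for $e^{\lambda y}\Psi(|x-p|)$ and $e^{\lambda y}\Psi(d-|x-p|)$ on $\R^{n-1}\times\R$, in the region $0<|x-p|<d$.

Let $P,N$ be any farthest pair at distance $d$ in $\R^{n-1}$, and set
$$u_-=e^{\lambda y}\,\Psi\big(\dist(x,P)\big)\ \leq\ e^{\lambda y}\,\Psi\big(d-\dist(x,N)\big)=u_+\,.$$
We check that $u_-$ is a subsolution and $u_+$ a supersolution, as in Proposition~\ref{p.sandwich}. Cases I and III are unchanged. In Case II, the gradient of the test function $\varphi$ is parallel to the $y$-axis. If $\varphi$ touches $u_-$ from above at a point with $x\in P$, then
$$\varphi_{yy}+\beta|\nabla\varphi|\geq\lambda(\lambda+\beta)\,\Psi(0)\,e^{\lambda y}>0 .$$
If $\varphi$ touches $u_+$ from below at a point with $x\in N$, then
$$\varphi_{yy}+\beta|\nabla\varphi|\leq\lambda(\lambda-\beta)\,\Psi(d)\,e^{\lambda y}<0 .$$
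These are the required inequalities.

For $n=2$, $P=2d\Z$ and $N=d+2d\Z$, the two barriers coincide, which proves the first statement. Now let $n=3$ and $d\leq1/5$. There is an integer $k$ with $1/(2d)\leq k<1/(\sqrt2\,d)$, so we can choose $\phi\in[0,\pi/4)$ with $2kh=1$. The sets $P$ and $N$ of the zigzag net are then $\Z^2$-periodic. The family of subsolutions between $u_-$ and $u_+$ is invariant under translations by $\Z^2$, and under $w(x,y)\mapsto e^{-\lambda t}w(x,y+t)$. So the solution given by Lemma~\ref{l.perron} has the form $e^{\lambda y}f(x)$ with $f$ periodic. Finally, $f=\Psi(0)>0$ on $P$ and $f=\Psi(d)<0$ on $N$.
\end{proof}

\section{Concluding remarks and open problems}\label{s.open}

\noindent{\bf Optimal regularity.} The conjecture that infinity harmonic functions are $C^{1,1/3}$ remains open for $n\geq3$. Theorem~\ref{t.main} shows that no homogeneous solution has a degree in $(1,4/3)$, which is consistent with it. However, the degrees accumulate at $4/3$ from above, so a proof cannot rely on this exponent being isolated. Also, at a point where the gradient does not vanish, the natural blow-up is the anisotropic one of \cite{ESavin,OAI}, about which our results say nothing.
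\medskip

\noindent{\bf Uniqueness of blow-ups.} In the plane, a solution has a unique homogeneous blow-up at each critical point \cite{Xu}. Is this still true in $\R^3$? Since the degrees form a continuum, one may also ask if a solution can vanish like $|x|^\alpha\log(1/|x|)^{-1}$ at a point.
\medskip

\noindent{\bf Other spaces and domains.} The nets of Section~\ref{s.nets} are infinite. For which $d$ does $S^2$ contain a finite farthest pair at distance $d$? Which closed Riemannian manifolds of dimension at least two contain farthest pairs at all small distances? The proof of Theorem~\ref{t.cube} applies to any domain $U$ for which $\{x\in U:\dist(x,\p U)\geq d/2\}$ contains a farthest pair at distance $d$, and then gives the eigenvalue $2/d$. Does the spectrum of~(\ref{e.eigen}) contain a half-line on every bounded domain in $\R^n$, $n\geq2$?
\medskip

\noindent{\bf Finite $p$.} Our barriers work because the infinity Laplacian does not see the directions orthogonal to the gradient, and they have no counterpart for the $p$-Laplacian. It would be interesting to know which of the solutions constructed here are limits of homogeneous $p$-harmonic functions as $p\to\infty$, and which of the eigenvalues in Theorem~\ref{t.cube} are limits of $p$-th roots of eigenvalues of the $p$-Laplacian.

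\begin{thebibliography}{99}

\bibitem{A67} G. Aronsson. Extension of functions satisfying Lipschitz conditions. {\it Ark. Mat.} {\bf 6} (1967), 551--561.

\bibitem{A84} G. Aronsson. On certain singular solutions of the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$. {\it Manuscripta Math.} {\bf 47} (1984), 133--151.

\bibitem{ACJ} G. Aronsson, M. G. Crandall and P. Juutinen. A tour of the theory of absolutely minimizing functions. {\it Bull. Amer. Math. Soc.} {\bf 41} (2004), 439--505.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro and L. V\'eron. Separable infinite harmonic functions in cones. {\it Calc. Var. Partial Differential Equations} {\bf 57} (2018).

\bibitem{BP} A. Bobenko and U. Pinkall. Discrete surfaces with constant negative Gaussian curvature and the Hirota equation. {\it J. Differential Geom.} {\bf 43} (1996), 527--611.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy. Optimal Lipschitz extensions and the infinity Laplacian. {\it Calc. Var. Partial Differential Equations} {\bf 13} (2001), 123--139.

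\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 1--67.

\bibitem{ESavin} L. C. Evans and O. Savin. $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions. {\it Calc. Var. Partial Differential Equations} {\bf 32} (2008), 325--347.

\bibitem{ESmart} L. C. Evans and C. K. Smart. Everywhere differentiability of infinity harmonic functions. {\it Calc. Var. Partial Differential Equations} {\bf 42} (2011), 289--299.

\bibitem{GS} K. Grove and K. Shiohama. A generalized sphere theorem. {\it Ann. of Math.} {\bf 106} (1977), 201--211.

\bibitem{Jensen} R. Jensen. Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient. {\it Arch. Rational Mech. Anal.} {\bf 123} (1993), 51--74.

\bibitem{JL} P. Juutinen and P. Lindqvist. On the higher eigenvalues for the $\infty$-eigenvalue problem. {\it Calc. Var. Partial Differential Equations} {\bf 23} (2005), 169--192.

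\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi. The $\infty$-eigenvalue problem. {\it Arch. Rational Mech. Anal.} {\bf 148} (1999), 89--105.

\bibitem{OAI} OpenAI. Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions. Preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{PPS} Y. Peres, G. Pete and S. Somersille. Biased tug-of-war, the biased infinity Laplacian, and comparison with exponential cones. {\it Calc. Var. Partial Differential Equations} {\bf 38} (2010), 541--564. arXiv:0811.0208.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson. Tug-of-war and the infinity Laplacian. {\it J. Amer. Math. Soc.} {\bf 22} (2009), 167--210.

\bibitem{Savin} O. Savin. $C^1$ regularity for infinity harmonic functions in two dimensions. {\it Arch. Rational Mech. Anal.} {\bf 176} (2005), 351--361.

\bibitem{Xu} K. Xu. Infinity-harmonic functions and inverse mean curvature flow clusters. Preprint, 2026, arXiv:2607.06698.

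\end{thebibliography}

\end{document}
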